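\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Ic{\mathcal{I}}
\def\Sc{\mathcal{S}}
\def\Eb{\mathbf{E}}
\def\Pb{\mathbf{P}}
\def\one{\mathbf{1}}
\def\ep{\hbox{ }\hfill$\Box$}

\begin{document}

\title{Constrained BSDEs with jumps and multidimensional reflections:\\ a proof without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elie and Kharroubi showed that the solution of a system of obliquely reflected backward stochastic differential equations (BSDEs), read along an independent jump process, is the minimal solution of a one-dimensional BSDE with constrained jumps. We give a short proof of this theorem under the original assumptions. The candidate is compared directly with an arbitrary solution, by one application of It\^o's formula and a maximum principle. No approximating equation is introduced, and no comparison, viability or monotonic limit theorem is used.
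\end{abstract}

\noindent{\bf MSC Classification:} 60H10, 60H30, 93E20.

\section{Introduction}

Constrained BSDEs describe the value of many control problems. A barrier on the component $Y$ corresponds to optimal stopping \cite{ekppq}, and a constraint on the jump component to impulse control \cite{kmpz}. For optimal switching between $m$ modes, two descriptions are available. The first is a system of $m$ Brownian BSDEs, each reflected on a barrier built from the others \cite{dhp,ht,hz,cek}. The second goes back to Bouchard \cite{bou}: the mode is replaced by an exogenous jump process $I$, and one looks for the minimal solution of a single constrained equation. The main result of Elie and Kharroubi \cite[Theorem 3.1]{ek} states that the two descriptions agree, for nonlinear drivers and barriers and without any Markov structure. If $(Y^1,\dots,Y^m)$ solves the system, the minimal solution is $Y^{I_t}_t$.

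It is easy to see that $Y^{I}$ is a solution. The difficulty is to show that it lies below any other solution $\check Y$. In the dynamics of $Y^I-\check Y$, the reflection term has the wrong sign for a comparison argument. It may also be singular with respect to $dt$, while the constraint on $\check Y$ holds only for almost every $t$.

In \cite{ek}, both equations are penalized. The convergence of the scalar scheme requires a comparison theorem with jumps and an extension of Peng's monotonic limit theorem \cite{peng}. The convergence of the multidimensional scheme requires a viability theorem, a multidimensional comparison theorem, and separate arguments for the Skorokhod condition and the continuity of the limit. Later works treat related problems in which the driver does not depend on the solution. Fuhrman, Pham and Zeni \cite{fpz} obtain the analogue for optimal stopping, by penalization and changes of the jump intensity. Fuhrman and Morlais \cite{fm} represent the value of a switching problem with infinitely many modes through an auxiliary problem of intensity control. We refer to \cite{fuh} for a survey.

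We replace these constructions by a maximum principle for the error $X_t=e^{ct}|(Y^{I_t}_t-\check Y_t)^+|^2$, where $c$ is a suitable constant. It rests on three observations.
\begin{itemize}
\item The error is a submartingale until the current mode touches its barrier. It is therefore enough to bound it at contact times.
\item When mode $i$ touches the barrier given by mode $j$, the constraint bounds the error by its value after a jump to $j$.
\item At such a time, mode $j$ is away from its own barrier. After a jump to $j$, there is thus a positive probability of moving forward in time without any contact.
\end{itemize}
After localization, these facts show that the best constant $\beta$ in an upper bound for $X$ satisfies $\beta\le q\beta$ with $q<1$.

Several ingredients are borrowed. The candidate and the verification of the standing assumptions come from \cite{ek}, and reading a system along a jump process from \cite{ppr}. The uniqueness argument is that of \cite{kmpz,ek}. Squaring the positive part of a difference is a classical comparison device, see \cite{ekppq}. First contact times and the exclusion of instantaneous successive switches are standard in verification theorems \cite{dhp,ht,hz}. Moving a maximum to a mode whose obstacle is inactive is familiar from systems of variational inequalities, see \cite{ik}. Our contribution is Step 2 of the proof of Theorem \ref{main}, which carries out such an argument directly on the constrained BSDE.

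Section \ref{sec2} recalls the definition of constrained BSDEs with jumps. Section \ref{sec3} contains the theorem and its proof, except for the It\^o computation, which is given in Section \ref{sec4}. The general existence theorem for arbitrary constraints \cite[Theorem 2.1]{ek} is neither used nor reproved: for the equation considered here, existence and uniqueness of the minimal solution are obtained directly.

\paragraph{Notations.} Fix $T>0$ and $\Ic=\{1,\dots,m\}$. Let $W$ be a $d$-dimensional Brownian motion and $\mu$ an independent Poisson measure on $\R_+\times\Ic$ with intensity $dt\,\lambda(dj)$. We assume $\lambda_j:=\lambda(\{j\})\in(0,\infty)$ for all $j$, and set $\Lambda:=\sum_j\lambda_j$ and $\tilde\mu:=\mu-dt\,\lambda(dj)$. The augmented filtrations of $W$ and of $(W,\mu)$ are $\F=(\Fc_t)$ and $\G=(\Gc_t)$.

The space $\Sc^2_\G$ (resp.\ $\Sc^2_\F$) consists of the c\`adl\`ag $\G$-adapted (resp.\ continuous $\F$-adapted) real processes with $\Eb\sup_{t\le T}|Y_t|^2<\infty$. Its nondecreasing elements starting from $0$ form ${\bf A}^2_\G$ (resp.\ ${\bf A}^2_\F$). We write ${\bf L}^2_\G(W)$ and ${\bf L}^2_\F(W)$ for the predictable $\R^d$-valued processes in $L^2(d\Pb\otimes dt)$, and ${\bf L}^2(\tilde\mu)$ for the $\G$-predictable fields in $L^2(d\Pb\otimes dt\otimes\lambda)$. Elements of these last three spaces are identified when they agree almost everywhere. Finally, $\phi(x):=(x^+)^2$.

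Besides textbook stochastic calculus \cite{pro}, we use two standard facts. Every $\F$-martingale has a continuous version and is a $\G$-martingale. Moreover, since $\Eb\int\one_P\,d\mu=\Eb\int\one_P\,dt\,d\lambda$ for every predictable set $P\subset\Omega\times[0,T]\times\Ic$,
\begin{equation}\label{comp}
\text{a predictable set which a.s.\ contains no atom of $\mu$ is $d\Pb\otimes dt\otimes\lambda$-null.}
\end{equation}

\section{Constrained BSDEs with jumps}\label{sec2}

The data are a $\Gc_T$-measurable variable $\xi$, a driver $f(t,y,z,u)$ with $(y,z,u)\in\R\times\R^d\times\R^m$, and real constraint functions $H_j(t,y,z,v)$, $j\in\Ic$, which are nonincreasing in $v\in\R$. The maps $f$ and $H_j$ are random and $\G$-progressive.

\begin{Definition}\label{def}
A \emph{solution} is a quadruple $(Y,Z,U,K)\in\Sc^2_\G\times{\bf L}^2_\G(W)\times{\bf L}^2(\tilde\mu)\times{\bf A}^2_\G$ such that, for $0\le t\le T$,
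\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,U_s)ds+K_T-K_t-\int_t^T\langle Z_s,dW_s\rangle-\int_t^T\!\!\int_\Ic U_s(j)\mu(ds,dj),
\]
and $H_j(t,Y_{t^-},Z_t,U_t(j))\ge0$, $d\Pb\otimes dt\otimes\lambda(dj)$-a.e. It is \emph{minimal} if $Y\le\check Y$ for every solution $(\check Y,\check Z,\check U,\check K)$.
\end{Definition}

As in \cite[Theorem 2.1]{ek}, uniqueness of the minimal solution is understood among quadruples with $K$ predictable. Minimality is required against all solutions, whether $\check K$ is predictable or not. The standing assumptions of \cite{ek} are the following.

\medskip\noindent{\bf (H0)}
\begin{enumerate}[(i)]
\item The maps $f$ and $H_j$ are Lipschitz in $(y,z,u)$ and $(y,z,v)$, uniformly in $(\omega,t)$.
\item $\Eb\big[|\xi|^2+\int_0^T\big(|f(t,0,0,0)|^2+\sum_j|H_j(t,0,0,0)|^2\big)dt\big]<\infty$.
\item There is a map $\gamma$, predictable in $(\omega,t)$ jointly with its other variables and valued in a compact subset of $(-1,\infty)$, such that
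\[
f(t,y,z,u)-f(t,y,z,u')\le\sum_j(u_j-u'_j)\,\gamma_t^{y,z,u,u'}(j)\,\lambda_j .
\]
\end{enumerate}
{\bf (H1)} The constrained BSDE has at least one solution.

\section{Link with multidimensional reflected BSDEs}\label{sec3}

\subsection{The reflected system}

For each $i\in\Ic$, we are given an $\Fc_T$-measurable variable $\xi^i$, an $\F$-progressive driver $\psi_i(t,y,z)$ with $(y,z)\in\R^m\times\R^d$, a nonempty set $A_i\subset\Ic$, and $\F$-predictable maps $h_{i,j}(t,y)$, $y\in\R$, for $j\in A_i$. By convention, $h_{i,i}(t,y)=y$. The unknown is $(Y^i,Z^i,K^i)_{i\in\Ic}\in(\Sc^2_\F\times{\bf L}^2_\F(W)\times{\bf A}^2_\F)^m$. With $Y=(Y^1,\dots,Y^m)$, the system reads
\begin{equation}\label{sys}
\left\{\begin{array}{l}
Y^i_t=\xi^i+\int_t^T\psi_i(s,Y_s,Z^i_s)ds-\int_t^T\langle Z^i_s,dW_s\rangle+K^i_T-K^i_t,\\[2mm]
g_{i,j}(t):=Y^i_t-h_{i,j}(t,Y^j_t)\ge0,\qquad j\in A_i,\quad 0\le t\le T,\\[2mm]
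\int_0^T\min_{j\in A_i}g_{i,j}(t)\,dK^i_t=0 .
\end{array}\right.
\end{equation}

\noindent{\bf (H2)} Almost surely, for all $i\in\Ic$:
\begin{enumerate}[(i)]
\item $\xi^i\ge h_{i,j}(T,\xi^j)$ for $j\in A_i$.
\item $|\psi_i(t,y,z)-\psi_i(t,y',z')|\le k(|y-y'|+|z-z'|)$ for a constant $k$, and
\[
\Eb|\xi^i|^2+\Eb\int_0^T\sup_{y:\,y_i=0}|\psi_i(t,y,0)|^2dt<\infty .
\]
\item $\psi_i$ is nondecreasing in $y_j$ for each $j\ne i$.
\item For $j\in A_i$, the map $h_{i,j}$ is continuous in $(t,y)$, increasing and $1$-Lipschitz in $y$, with $h_{i,j}(t,y)\le y$ and $\Eb\int_0^T|h_{i,j}(t,0)|^2dt<\infty$.
\item If $j\in A_i$ and $l\in A_j$, then $l\in A_i\cup\{i\}$ and $h_{i,j}(t,h_{j,l}(t,y))<h_{i,l}(t,y)$ for all $(t,y)$.
\end{enumerate}

Under {\bf (H2)}, the system \eqref{sys} has a unique solution \cite{hz}. As in \cite{ek}, this solution is a datum of the theorem. We use nothing about it beyond \eqref{sys}.

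We record two consequences of {\bf (H2)}. First, changing one coordinate at a time, (ii) and (iii) give
\begin{equation}\label{mono}
\psi_i(t,y,z)-\psi_i(t,y',z')\le k\Big(|y_i-y_i'|+\sum_{j\ne i}(y_j-y'_j)^++|z-z'|\Big).
\end{equation}
Second, consider the random compact subsets of $[0,T]$
\[
C_j:=\bigcup_{l\in A_j}\{t:g_{j,l}(t)=0\},\qquad B_j:=\bigcup_{i:\,j\in A_i}\{t:g_{i,j}(t)=0\}.
\]
On $C_j$, mode $j$ touches its barrier, and $dK^j$ is carried by this set. On $B_j$, some mode touches the barrier given by $j$. We have
\begin{equation}\label{disj}
B_j\cap C_j=\emptyset .
\end{equation}
Indeed, if $g_{i,j}(t)=g_{j,l}(t)=0$, then (v) yields $Y^i_t=h_{i,j}(t,h_{j,l}(t,Y^l_t))<h_{i,l}(t,Y^l_t)\le Y^i_t$, which is absurd.

\subsection{The one-dimensional representation}

Fix $I_0\in\Ic$ and let $I_t=I_0+\int_0^t\!\int_\Ic(j-I_{s^-})\mu(ds,dj)$, so that $I_t=j$ at each atom $(t,j)$ of $\mu$. We consider the constrained BSDE of Definition \ref{def} with data
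\begin{equation}\label{data}
\left\{\begin{array}{l}
\xi=\xi^{I_T},\qquad f(t,y,z,u)=\psi_{I_{t^-}}\big(t,(y+u_j\one_{j\ne I_{t^-}})_{j\in\Ic},z\big),\\[2mm]
H_j(t,y,z,v)=\one_{j\in A_{I_{t^-}}}\big[y-h_{I_{t^-},j}(t,y+v)\big].
\end{array}\right.
\end{equation}

\begin{Theorem}[{\cite[Theorem 3.1]{ek}}]\label{main}
Assume {\bf (H2)} and let $(Y^i,Z^i,K^i)_{i\in\Ic}$ solve \eqref{sys}. Then the constrained BSDE \eqref{data} satisfies {\bf (H0)} and {\bf (H1)}, and it has a unique minimal solution, given by
\begin{equation}\label{link}
\tilde Y_t=Y^{I_t}_t,\quad \tilde Z_t=Z^{I_{t^-}}_t,\quad \tilde U_t(j)=Y^j_t-Y^{I_{t^-}}_t,\quad \tilde K_t=\sum_{i\in\Ic}\int_0^t\one_{I_s=i}\,dK^i_s .
\end{equation}
\end{Theorem}

\noindent{\bf Proof.} We check that \eqref{link} is a solution, then that it is minimal, and finally that it is the only minimal solution.

\medskip\noindent{\bf Step 1:} {\it The assumptions {\bf (H0)} and {\bf (H1)} hold.}

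The monotonicity of $H_j$ and {\bf (H0)}(i)--(ii) follow from {\bf (H2)}(ii) and (iv). By \eqref{mono}, {\bf (H0)}(iii) holds with $\gamma(j)=k\lambda_j^{-1}\one_{u_j\ge u'_j}$.

The processes \eqref{link} belong to the required spaces because $\Ic$ is finite, and $\tilde K$ is continuous. Between two atoms of $\mu$, the process $\tilde Y$ follows the equation of the current mode. At an atom $(t,j)$, it jumps by $\tilde U_t(j)$. Hence
\begin{equation}\label{lift}
d\tilde Y_t=-\psi_{I_t}(t,Y_t,\tilde Z_t)dt-d\tilde K_t+\langle\tilde Z_t,dW_t\rangle+\int_\Ic\tilde U_t(j)\mu(dt,dj),
\end{equation}
and $\tilde Y_T=\xi$. Since $\tilde Y_{t^-}+\tilde U_t(j)=Y^j_t$, the driver in \eqref{lift} equals $f(t,\tilde Y_t,\tilde Z_t,\tilde U_t)$ for a.e.\ $t$, and the constraint reduces to $g_{I_{t^-},j}(t)\ge0$ for $j\in A_{I_{t^-}}$. Thus \eqref{link} is a solution.

\medskip\noindent{\bf Step 2:} {\it The solution \eqref{link} is minimal.}

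Let $(\check Y,\check Z,\check U,\check K)$ be any solution. With $c:=(1+k)^2+\sum_j(\lambda_j+k^2/\lambda_j)$, set
\begin{equation}\label{DX}
D_t:=\tilde Y_t-\check Y_t,\qquad D^j_t:=Y^j_t-\check Y_{t^-}-\check U_t(j),\qquad X_t:=e^{ct}\phi(D_t).
\end{equation}
We must prove that $X=0$. Note that $X_T=0$ and that $D^j$ is predictable. Since $\check K$ is nondecreasing,
\begin{equation}\label{atom}
D^j_t\le D_t\quad\text{at each atom $(t,j)$ of $\mu$.}
\end{equation}
It\^o's formula provides two properties, proved in Proposition \ref{ito} below. The process $X$ is a submartingale on stochastic intervals where $\tilde K$ is constant. Moreover $X\le M$, where $M_t:=\Eb[\zeta|\Fc_t]$ for some integrable $\Fc_T$-measurable variable $\zeta\ge0$.

\medskip\noindent{\it (a) Localization.} Fix $\delta>0$ and write $B_j^r:=(B_j+[0,r])\cap[0,T]$. This is the zero set of the continuous $\F$-adapted process $t\mapsto\min\{1\wedge g_{i,j}(s):j\in A_i,\ (t-r)^+\le s\le t\}$, where $\min\emptyset:=1$. In particular it is predictable, and
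\[
\rho:=T\wedge\inf\big\{t:\ M_t\ge1/\delta\ \text{ or }\ t\in B^{2\delta}_j\cap C_j\text{ for some }j\big\}
\]
is an $\F$-stopping time. By \eqref{disj}, the compact sets $B_j$ and $C_j$ are at positive distance, and $M$ has bounded paths. Hence, almost surely, $\rho=T$ for all small enough $\delta$.

Let $N_t:=\Eb[\zeta\one_{\rho<T}|\Fc_t]$ and $R:=X-N$. On $[\rho,T]$ we have $N=M\one_{\rho<T}$, so that $R\le0$ there (use $X_T=0$ if $\rho=T$). On $[0,\rho)$ we have $R\le M\le1/\delta$. There is therefore a smallest \emph{deterministic} constant $\beta\in[0,\infty)$ such that
\begin{equation}\label{beta}
R_t\le\beta e^{-t}\quad\text{for all }t\in[0,T],\quad\text{a.s.}
\end{equation}
We shall show that \eqref{beta} still holds with $q\beta$ in place of $\beta$, where
\[
q:=1-e^{-\Lambda\delta}(1-e^{-\delta})<1 .
\]

To a $\G$-stopping time $\sigma\le T$ we associate the next contact time
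\[
\tau:=T\wedge\inf\{t\ge\sigma:\ t\in C_{I_t}\}.
\]
If $\tau<T$, then $\tau\in C_{I_\tau}$, because $I$ is a right-continuous step process and the sets $C_i$ are closed. The process $\tilde K$ is constant on $[\sigma,\tau]$ and $N$ is a $\G$-martingale, so that
\begin{equation}\label{sub}
R_\sigma\le\Eb[R_\tau|\Gc_\sigma]\le\Eb[R_\tau\one_{\tau<\rho}|\Gc_\sigma].
\end{equation}

\medskip\noindent{\it (b) Improvement after a jump.} We work on the $\Gc_\sigma$-measurable event $\{\sigma\in B^\delta_{I_\sigma}\}$. Let $\Gamma$ be the event that $\mu$ has no atom during $(\sigma,\sigma+\delta]$. The strong Markov property gives $\Pb(\Gamma|\Gc_\sigma)=e^{-\Lambda\delta}$. On $\Gamma\cap\{\tau<\rho\}$ we have $\tau>\sigma+\delta$. Otherwise $\tau$ would belong to $B_j^{2\delta}\cap C_j$ with $j=I_\sigma=I_\tau$, which forces $\rho\le\tau$. Thus \eqref{sub} and \eqref{beta} give
\[
R_\sigma\le\beta e^{-\sigma}\,\Eb\big[\one_{\Gamma^c}+e^{-\delta}\one_\Gamma\big|\Gc_\sigma\big]=q\beta e^{-\sigma}\qquad\text{on }\{\sigma\in B^\delta_{I_\sigma}\}.
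\]
Apply this to the successive atom times of $\mu$, truncated at $T$. By \eqref{atom}, the inequality
\begin{equation}\label{post}
e^{ct}\phi(D^j_t)\le N_t+q\beta e^{-t}
\end{equation}
holds at every atom $(t,j)$ with $t\in B_j^\delta$. Both sides of \eqref{post} and the set $B_j^\delta$ are predictable, and $\lambda_j>0$. By \eqref{comp}, almost surely, \eqref{post} holds for every $j$ and Lebesgue-almost every $t\in B^\delta_j$.

\medskip\noindent{\it (c) Improvement at contact times.} We argue path by path. Let $t<T$ satisfy $t\in C_{I_t}$. Put $i=I_t$ and choose $j\in A_i$ with $g_{i,j}(t)=0$. For almost every $s>t$ close to $t$, we have $I_{s^-}=I_s=i$, $s\in B_j^\delta$, and, by the constraint,
\[
\check Y_s=\check Y_{s^-}\ge h_{i,j}\big(s,\check Y_{s^-}+\check U_s(j)\big)=h_{i,j}(s,Y^j_s-D^j_s)\ge h_{i,j}(s,Y^j_s)-(D^j_s)^+ .
\]
The last inequality uses that $h_{i,j}(s,\cdot)$ is increasing and $1$-Lipschitz. In other words, $D_s-g_{i,j}(s)\le(D^j_s)^+$. Together with \eqref{post}, this gives
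\[
e^{cs}\phi\big(D_s-g_{i,j}(s)\big)\le N_s+q\beta e^{-s}
\]
for almost every $s>t$ close to $t$. Both sides are right-continuous in $s$. Letting $s\downarrow t$, we obtain $R_t\le q\beta e^{-t}$.

\medskip\noindent{\it (d) Conclusion.} Take a deterministic time $\sigma=t$ in \eqref{sub}. On $\{\tau<\rho\}$, part (c) gives $R_\tau\le q\beta e^{-\tau}\le q\beta e^{-t}$. Hence $R_t\le q\beta e^{-t}$ a.s., and this holds for all $t$ simultaneously by right-continuity. The definition of $\beta$ yields $\beta\le q\beta$, that is, $\beta=0$. Therefore
\[
\Eb X_t\le\Eb N_t=\Eb[\zeta\one_{\rho<T}],
\]
and the right-hand side tends to $0$ with $\delta$ by dominated convergence. Since $X$ is nonnegative and right-continuous, $X=0$. This means that $\tilde Y\le\check Y$.

\medskip\noindent{\bf Step 3:} {\it Uniqueness.}

Let $(\check Y,\check Z,\check U,\check K)$ be a minimal solution with $\check K$ predictable. Then $\check Y=\tilde Y$, and taking the bracket with $W$ gives $\check Z=\tilde Z$. The atom times of $\mu$ are totally inaccessible, so $\check K$ does not jump at these times. Thus $\check U$ and $\tilde U$ agree at every atom, and almost everywhere by \eqref{comp}. The equation then gives $\check K=\tilde K$.
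\ep

\begin{Remark}
The argument also gives uniqueness for \eqref{sys}. Two solutions lead to the same process $Y^{I_t}_t$, and for $t>0$ the variable $I_t$ is independent of $\Fc_T$ and charges every mode.
\end{Remark}

\begin{Remark}
The predictability convention in the uniqueness statement cannot be dropped. By {\bf (H2)}(v), $i\notin A_i$, so that neither the driver nor the constraint involves $U_t(I_{t^-})$. Adding $\one_{j=I_{t^-}}$ to $\tilde U_t(j)$ and $\int_0^t\!\int_\Ic\one_{j=I_{s^-}}\mu(ds,dj)$ to $\tilde K_t$ produces another solution with the same first component.
\end{Remark}

\section{A subsidiary estimate}\label{sec4}

It remains to establish the two properties of $X$ used in Step 2. Both come from the same computation.

\begin{Proposition}\label{ito}
Under the assumptions of Theorem \ref{main}, let $(\check Y,\check Z,\check U,\check K)$ be a solution of the constrained BSDE \eqref{data}, and define $X$ by \eqref{DX}.
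\begin{enumerate}[(i)]
\item If $\sigma\le\tau\le T$ are $\G$-stopping times with $\tilde K_\sigma=\tilde K_\tau$, then $X_\sigma\le\Eb[X_\tau|\Gc_\sigma]$.
\item Almost surely, $X_t\le\Eb[\zeta|\Fc_t]$ for all $t\in[0,T]$, where
\[
\zeta:=4e^{cT}\Big(\sup_{s\le T}|Y_s|^2+\int_0^T\sum_i|\psi_i(s,0,0)|^2ds\Big)\in L^1(\Fc_T).
\]
\end{enumerate}
\end{Proposition}

\noindent{\bf Proof.} (i) Write $\bar Z:=\tilde Z-\check Z$ and $\bar f_t:=\psi_{I_t}(t,Y_t,\tilde Z_t)-f(t,\check Y_t,\check Z_t,\check U_t)$. The derivative of $\phi$ is Lipschitz, so It\^o's formula applies to $\phi(D)$ with $\phi''=2\cdot\one_{(0,\infty)}$, see \cite[Section IV.7]{pro}. At an atom $(t,j)$, the jump of $\phi(D)$ is at least $\phi(D^j_t)-\phi(D_{t^-})$ by \eqref{atom}. The remaining contribution of $\check K$ is nondecreasing, since $\phi$ is nondecreasing. Using \eqref{lift} and compensating $\mu$, we get
\[
d\phi(D_t)\ge\Big[-2D^+_t\bar f_t+\one_{D_t>0}|\bar Z_t|^2+\sum_j\lambda_j\big(\phi(D^j_t)-\phi(D_t)\big)\Big]dt-2D_t^+d\tilde K_t+dL_t,
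\]
where
\[
dL_t:=2D^+_{t^-}\langle\bar Z_t,dW_t\rangle+\int_\Ic\big(\phi(D^j_t)-\phi(D_{t^-})\big)\tilde\mu(dt,dj).
\]
The Brownian integral is a martingale by the Burkholder--Davis--Gundy inequality. So is the second term, whose integrand lies in $L^1(d\Pb\otimes dt\otimes\lambda)$.

By \eqref{mono}, $\bar f_t\le k\big(|D_t|+\sum_j(D^j_t)^++|\bar Z_t|\big)$ for a.e.\ $t$. Young's inequality then gives
\[
2D^+_t\bar f_t\le\Big(2k+k^2+\sum_j\frac{k^2}{\lambda_j}\Big)\phi(D_t)+\sum_j\lambda_j\phi(D^j_t)+\one_{D_t>0}|\bar Z_t|^2 .
\]
The term in square brackets is thus at least $(1-c)\phi(D_t)$. It follows that
\begin{equation}\label{key}
X_t-\int_0^tX_s\,ds+2\int_0^te^{cs}D_s^+\,d\tilde K_s\quad\text{is a $\G$-submartingale,}
\end{equation}
and optional sampling proves (i).

\medskip\noindent(ii) The derivation of \eqref{key} used the dynamics of the processes $Y^i$, but not their terminal values, the barriers, or the monotonicity of $K^i$. It therefore applies with $(Y^i,Z^i,K^i)$ replaced by $\big(0,0,-\int_0^\cdot\psi_i(s,0,0)ds\big)$. In that case $D^+$ becomes $a:=(-\check Y)^+$, and \eqref{key} yields
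\begin{align*}
e^{ct}a_t^2&\le\Eb\Big[e^{cT}a_T^2-\int_t^Te^{cs}\big(a_s^2+2a_s\psi_{I_s}(s,0,0)\big)ds\,\Big|\,\Gc_t\Big]\\
&\le e^{cT}\,\Eb\Big[|Y_T|^2+\int_0^T\sum_i|\psi_i(s,0,0)|^2ds\,\Big|\,\Gc_t\Big]\le\frac14\,\Eb[\zeta|\Fc_t].
\end{align*}
Here we used $a^2+2ab\ge-b^2$, the bound $a_T\le|Y_T|$, and the independence of $W$ and $\mu$. Returning to the original process $X$, we have $X_t\le2e^{cT}|Y_t|^2+2e^{ct}a_t^2\le\Eb[\zeta|\Fc_t]$. This holds for all $t$ simultaneously by right-continuity.
\ep

\begin{thebibliography}{99}

\bibitem{bou} B.~Bouchard. A stochastic target formulation for optimal switching problems in finite horizon. {\it Stochastics} 81 (2009), 171--197.

\bibitem{cek} J.-F.~Chassagneux, R.~Elie and I.~Kharroubi. A note on existence and uniqueness for solutions of multidimensional reflected BSDEs. {\it Electron. Commun. Probab.} 16 (2011), 120--128.

\bibitem{dhp} B.~Djehiche, S.~Hamad\`ene and A.~Popier. A finite horizon optimal multiple switching problem. {\it SIAM J. Control Optim.} 48 (2009), 2751--2770.

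\bibitem{ek} R.~Elie and I.~Kharroubi. Adding constraints to BSDEs with jumps: an alternative to multidimensional reflections. {\it ESAIM Probab. Stat.} 18 (2014), 233--250. Statement numbers refer to arXiv:0903.3372, version dated January 2011.

\bibitem{ekppq} N.~El Karoui, C.~Kapoudjian, E.~Pardoux, S.~Peng and M.-C.~Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. {\it Ann. Probab.} 25 (1997), 702--737.

\bibitem{fuh} M.~Fuhrman. The randomization method in stochastic optimal control. arXiv:2502.06356.

\bibitem{fm} M.~Fuhrman and M.-A.~Morlais. Optimal switching problems with an infinite set of modes: an approach by randomization and constrained backward SDEs. arXiv:1811.10886.

\bibitem{fpz} M.~Fuhrman, H.~Pham and F.~Zeni. Non-Markovian optimal stopping problems and constrained BSDEs with jump. arXiv:1502.05422.

\bibitem{hz} S.~Hamad\`ene and J.~Zhang. Switching problem and related system of reflected backward SDEs. {\it Stochastic Process. Appl.} 120 (2010), 403--426.

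\bibitem{ht} Y.~Hu and S.~Tang. Multi-dimensional BSDE with oblique reflection and optimal switching. {\it Probab. Theory Related Fields} 147 (2010), 89--121.

\bibitem{ik} H.~Ishii and S.~Koike. Viscosity solutions of a system of nonlinear second-order elliptic PDEs arising in switching games. {\it Funkcial. Ekvac.} 34 (1991), 143--155.

\bibitem{kmpz} I.~Kharroubi, J.~Ma, H.~Pham and J.~Zhang. Backward SDEs with constrained jumps and quasi-variational inequalities. {\it Ann. Probab.} 38 (2010), 794--840.

\bibitem{ppr} E.~Pardoux, F.~Pradeilles and Z.~Rao. Probabilistic interpretation of a system of semi-linear parabolic partial differential equations. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 467--490.

\bibitem{peng} S.~Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. {\it Probab. Theory Related Fields} 113 (1999), 473--499.

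\bibitem{pro} P.~Protter. {\it Stochastic Integration and Differential Equations}, second edition. Springer, 2004.

\end{thebibliography}

\end{document}
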